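\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dl}{\ensuremath{\mathsf{d}\ell\mathsf{PCF_V}}}
\newcommand{\PCF}{\textsf{PCF}}
\newcommand{\Nat}{\mathtt{Nat}}
\newcommand{\nb}[1]{\underline{#1}}
\newcommand{\ifz}[3]{\mathtt{ifz}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\fix}{\mathtt{fix}\ }
\newcommand{\fc}[3]{\triangle_{#1}^{#2,#3}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\cov}{\mathrel{\lhd}}
\newcommand{\lin}{\multimap}
\newcommand{\lst}[1]{\langle #1\rangle}
\newcommand{\gen}{\textnormal{\textsc{gen}}}
\newcommand{\ctr}{\textnormal{\textsc{ctr}}}
\newcommand{\dig}{\textnormal{\textsc{dig}}}
\newcommand{\least}{\operatorname{least}}
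\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\E}{\mathcal E}
\newcommand{\Jg}{\mathcal J}

\title{The Geometry of Subtypes:\\
Complete Inference for Linear Dependent Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dal Lago and Petit reduce inference of linear dependent types for \PCF\ to first-order
proof obligations. Their completeness theorem covers only precise judgements, and their
obligations are termination statements about a recursive equational program. We remove both
restrictions. For every judgement, at any type and with unrestricted intervals and subtyping,
we compute in polynomial time one first-order inequality which is valid \emph{iff} the
judgement is derivable. It needs no new function symbol and is defined wherever the
judgement is. The method also builds the derivation, infers missing annotations and finds the
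least cost at a given type. It rests on a bound on the size of derivations. Finally, we show
that checking a judgement with numerical annotations is NP-complete, and that principal
typings determined by a program's inputs do not exist in general.
\end{abstract}

\section{Introduction}

The cost of a function inside a higher-order program depends on how often the rest of the
program calls it, and on which arguments. Linear dependent types~\cite{DLG,DLPv}, which descend
from bounded linear logic~\cite{GSS}, record this information. A judgement
$\Gamma\vdash_K t:\sigma$ of the call-by-value system \dl\ refines a \PCF\ typing with
arithmetical expressions called \emph{indexes}. These give an interval to each number, a
separate type to each use of a function, and a \emph{weight} $K$ which controls the running time.

Dal Lago and Petit~\cite{DLP} proposed an algorithm for finding such typings. It returns a
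judgement, a recursive equational program, and side conditions asserting that certain indexes
are defined. Their completeness theorem states that the side conditions have a model whenever
the term has a \emph{precise} typing, one in which no index can be tightened. The derivations
they consider use singleton intervals, and type equivalence in place of subtyping. This leaves
out specifications as simple as ``inputs in $[0,a]$ give outputs in $[0,2a]$''. As far as we
know, no later procedure is complete for them. Moreover, the generated program must be proved
to terminate even when the user supplies the cost bound.

In this paper we treat all of \dl. We reduce derivability of an arbitrary judgement to
validity of one inequality, written with the function symbols already present and carrying no
termination condition (Theorem~\ref{thm:complete}). Every derivable judgement is, up to
equivalence, an instance of the one our algorithm generates. The inequality and the derivation
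are computed in time polynomial in the size of the judgement and its \PCF\ derivation. An
equivalent inequality can be computed in time polynomial in the judgement alone
(Corollary~\ref{cor:small}). Every type specification has a least weight, whenever it has
one at all (Corollary~\ref{cor:weight}). Annotations can also be omitted, and are then
inferred subject to a single termination condition, which cannot be avoided
(Theorem~\ref{thm:infer}).

The difficulty is that a derivation has to choose which calls of a function share a copy, and
these choices cannot be computed by following the flow of data
(Section~\ref{sec:glance}). Our obligations therefore contain a search. Section~\ref{sec:formal}
bounds this search, and Section~\ref{sec:inference} expresses it by indexes.
Section~\ref{sec:price} shows that the choices are inherent in the type system: they rule out
principal typings of the form used in~\cite{DLP}, and they make the checking of numerical
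judgements NP-complete.

\section{Imprecision at a Glance}\label{sec:glance}

Once its indexes are evaluated, a type is either an interval $[i,j]$ or a list
$\lst{\alpha_0\to\beta_0,\dots,\alpha_{n-1}\to\beta_{n-1}}$ describing $n$ uses of a function.
In examples we write $n$ for $[n,n]$. Each copy of an abstraction adds one to the weight. The
list of a variable is shared out among subterms from left to right. Both branches of a
conditional receive the same part, and a subterm may receive entries that it does not use.

Let $x$ have type $[0,1]$, and consider
\[
G=\bigl(\lambda f.\,\ifz{x}{f\,\nb0}{(\ifz{\nb0}{\mathtt p(f\,\nb1)}{\nb0})}\bigr)\,(\lambda z.z).
\]
We may give $f$ the type $\lst{[0,1]\to[0,1]}$, so that the two calls share one copy of the
identity. We may also give it the type $\lst{0\to0,\,1\to1}$, and let the guard $\nb0$ absorb
the first entry in the second branch. The two choices yield
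\begin{equation}\label{eq:G}
x:[0,1]\vdash_2 G:[0,1]\qquad\text{and}\qquad x:[0,1]\vdash_3 G:[0,0].
\end{equation}
We will see that no derivation has both the smaller weight and the smaller interval.

The algorithm of~\cite{DLP} is \emph{polarised}. It treats indexes in negative position, such as
inputs and the results of functional arguments, as parameters, and defines all other indexes from
them. This leaves no room for the choice in~\eqref{eq:G}. Polarisation is problematic even
without subtyping. The term
\[
U=\ifz{\bigl((\lambda y.\,\ifz{y}{\nb0}{\mathtt s(f\,\nb1)})\,(f\,\nb0)\bigr)}{f\,\nb1}{\nb0}
\]
has the typings
\[
f:\lst{0\to0,\,1\to1}\vdash_1U:1\qquad\text{and}\qquad f:\lst{1\to0,\,0\to1}\vdash_1U:0,
\]
which describe its runs on the identity and on negation. In both, entry $c$ of the list returns
$q(c)=c$. The ambiguity lies in the number $m$ of entries taken by the abstraction. The call
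$f\,\nb0$ uses entry $m$, and its result determines $m$, so that $m=\min(1,q(m))$. This equation
has two solutions, and as a rewrite rule it is circular. The equations for contraction are not
spelled out in~\cite{DLP}, but the evident ones leave $m$ undefined for the terminating program
$(\lambda f.U)(\lambda z.z)$. We therefore do not rely on the inference theorems of that paper.

\section{Programs and Types, Formally}\label{sec:formal}

We recall \dl\ as presented in~\cite{DLP}, and then study its numerical instances.

\subsection{Terms and Indexes}

Terms and indexes are given by
\begin{align*}
t,u,v&::=x\mid\nb n\mid t\,u\mid\lambda x.t\mid\mathtt s(t)\mid\mathtt p(t)\mid\fix x.t\mid\ifz tuv,\\
I,J,K&::=a\mid\mathrm f(I_1,\dots,I_n)\mid\textstyle\sum_{a<I}J\mid\fc aIJK.
\end{align*}
\PCF\ typing is standard, with fixpoints at arrow types. We write $|t|$ for the number of nodes
of $t$. In complexity statements, numerals are written in unary.

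The function symbols include $0$, $1$, $+$ and truncated subtraction $-$. An \emph{equational
program} $\E$ assigns a partial function on $\mathbb N$ to each symbol. The \emph{forest
cardinality} $\fc aIJK$ is the size of the forest of $J$ trees whose nodes are numbered in
pre-order from $I$, and in which node $a$ has $K$ children. It is undefined if the forest is
infinite or needs an undefined value. Thus, in the forest counted by $\fc b0KI$, and counting
from zero,
\begin{equation}\label{eq:forest}
\text{root number $a$ is }\fc b0aI,\qquad\text{child number $a$ of $b$ is }b+1+\fc b{b+1}aI.
\end{equation}
These indexes are all defined if $I$ is total and vanishes for large $b$.

Let $\phi$ be a list of index variables and $\Phi$ a set of inequalities over $\phi$. A valuation
$\rho$ satisfies $I\le J$ if both sides are defined and in that order. We write
$\phi;\Phi\models I\le J$ if every $\rho$ satisfying $\Phi$ satisfies $I\le J$, and
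$\phi;\Phi\models I{\downarrow}$ if $I$ is defined at every such $\rho$.

\subsection{Types}

Types are $\sigma,\tau::=\Nat[I,J]\mid[a<I]\cdot A$, where $A,B::=\sigma\lin\tau$. Judgements have
the form $\phi;\Phi;\Gamma\vdash_Kt:\sigma$. We usually omit $\phi;\Phi$, and write $C\mid X$ for
a premise $X$ under additional constraints $C$, with $\phi$ extended by any newly bound variables.

Subtyping has three rules. First, $\Nat[I,J]\sub\Nat[K,H]$ if $\models K\le I$ and
$\models J\le H$. Second, $\sigma\lin\tau\sub\sigma'\lin\tau'$ if $\sigma'\sub\sigma$ and
$\tau\sub\tau'$. Third, $[a<I]\cdot A\sub[a<J]\cdot B$ if $\models J\le I$ and $a<J\mid A\sub B$.
Sums are partial operations:
\begin{align*}
[c<I]\cdot A\ \uplus\ [c<J]\cdot A\{I+c/c\}&=[c<I+J]\cdot A,\\
\textstyle\sum_{a<I}[c<J]\cdot A\{c+\sum_{a'<a}J\{a'/a\}/c\}&=\textstyle[c<\sum_{a<I}J]\cdot A
\qquad(a\text{ not free in }A).
\end{align*}
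For $\sigma=\Nat[J,K]$ one has $\sigma\uplus\sigma=\sigma$, and $\sum_{a<I}\sigma=\sigma$ if $a$ is
not free in $\sigma$. These notions extend pointwise to contexts. The typing rules are in
Figure~\ref{fig:rules}. Erasing indexes and subsumptions gives the \emph{skeleton} of a type,
judgement or derivation, which is the corresponding object of \PCF.

\begin{figure}[t]
\begin{gather*}
\frac{}{\Gamma,x:\sigma\vdash_0x:\sigma}\qquad
\frac{}{\Gamma\vdash_0\nb n:\Nat[n,n]}\qquad
\frac{\Gamma\vdash_It:\sigma\quad\Delta\sub\Gamma\quad\sigma\sub\tau\quad\models I\le J}
     {\Delta\vdash_Jt:\tau}\ (\mathit{Subs})\\[6pt]
\frac{\Gamma\vdash_Kt:\Nat[I,J]}{\Gamma\vdash_K\mathtt s(t):\Nat[I+1,J+1]}\qquad
\frac{\Gamma\vdash_Kt:\Nat[I,J]}{\Gamma\vdash_K\mathtt p(t):\Nat[I-1,J-1]}\\[6pt]
\frac{a<I\mid\Gamma,x:\sigma\vdash_Kt:\tau}
     {\sum_{a<I}\Gamma\vdash_{I+\sum_{a<I}K}\lambda x.t:[a<I]\cdot(\sigma\lin\tau)}\qquad
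\frac{\Gamma\vdash_Kt:[a<1]\cdot(\sigma\lin\tau)\quad\Delta\vdash_Hu:\sigma\{0/a\}}
     {\Gamma\uplus\Delta\vdash_{K+H}t\,u:\tau\{0/a\}}\\[6pt]
\frac{\Gamma\vdash_Kt:\Nat[I,J]\qquad I\le0\mid\Delta\vdash_Hu:\tau\qquad1\le J\mid\Delta\vdash_Hv:\tau}
     {\Gamma\uplus\Delta\vdash_{K+H}\ifz tuv:\tau}\\[6pt]
\frac{\begin{array}{c}
      b<H\mid\Gamma,x:[a<I]\cdot A\vdash_Jt:[a<1]\cdot B\\
      b<H,\ a<I\mid B\{0/a\}\{b+1+\fc b{b+1}aI/b\}\sub A
      \end{array}}
     {\sum_{b<H}\Gamma\vdash_{H+\sum_{b<H}J}\fix x.t:[a<K]\cdot B\{0/a\}\{\fc b0aI/b\}}
\quad(H=\fc b0KI)
\end{gather*}
\caption{Typing rules of \dl.}\label{fig:rules}
\end{figure}

We make two conventions explicit. First, judgements, including those inside derivations, are
\emph{well defined}: each index in a type or weight has a value whenever $\Phi$ and the enclosing
bounds $a<I$ hold. This is implicit in~\cite{DLP}, where $\sub$ is taken to be reflexive. Second,
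the contexts of a rule have the same domain, apart from the variable being bound. This loses
nothing, since a missing variable can be added with the same interval or with zero copies.

\subsection{Ground Derivations}

\emph{Ground types} $\alpha,\beta$ are intervals $[i,j]$ with $i,j\in\mathbb N$, possibly with
$i>j$, and finite lists of \emph{arrows} $\kappa=\alpha\to\beta$. Each comes with a skeleton.
We put $[i,j]\sub[i',j']$ if $i'\le i$ and $j\le j'$. Arrows are ordered contravariantly on the
left and covariantly on the right. For lists,
$\lst{\kappa_a}_{a<n}\sub\lst{\kappa'_a}_{a<m}$ if $m\le n$ and $\kappa_a\sub\kappa'_a$ for $a<m$.

Evaluating a type at $\rho$ gives its \emph{instance} $\sigma\rho$, a ground type, and likewise for
contexts and judgements. By induction on skeletons, for well-defined types of the same skeleton,
\begin{equation}\label{eq:subtype}
\sigma\sub\tau\text{ is derivable under }\Phi\iff
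\sigma\rho\sub\tau\rho\text{ for all $\rho$ satisfying }\Phi.
\end{equation}

We say that $\alpha$ \emph{covers} $\alpha_1,\dots,\alpha_n$, written
$\alpha\cov(\alpha_1,\dots,\alpha_n)$, in two cases: these types are intervals and
$\alpha\sub\alpha_r$ for each $r$, or they are lists and $\alpha\sub\alpha_1\cdots\alpha_n$, the
concatenation. Covering extends pointwise to contexts.

\begin{definition}[Ground Derivations]\label{def:ground}
A \emph{ground derivation} over a \PCF\ derivation $d$ is a finite tree of ground judgements with
the skeletons prescribed by $d$. Each node $\Gamma\vdash_kt:\alpha$ satisfies the relevant clause
below. The premise for $t_r$ is written $\Gamma_r\vdash_{k_r}t_r:\alpha_r$ unless stated otherwise.
\begin{itemize}
\item $t=x$ or $t=\nb n$. There is no premise, and $\Gamma(x)\sub\alpha$ or $[n,n]\sub\alpha$,
respectively.
\item $t=\mathtt s(t_1)$ or $\mathtt p(t_1)$. With $\alpha_1=[i,j]$, we have $\Gamma\sub\Gamma_1$,
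$[i\pm1,j\pm1]\sub\alpha$ and $k_1\le k$.
\item $t=t_1t_2$. We have $\Gamma\cov(\Gamma_1,\Gamma_2)$, $\alpha_1\sub\lst{\alpha_2\to\alpha}$ and
$k_1+k_2\le k$.
\item $t=\ifz{t_0}{t_1}{t_2}$. With $\alpha_0=[i,j]$, premise $1$ is present iff $i=0$, and
premise $2$ iff $j>0$. The node carries a context $\Delta$ with $\Gamma\cov(\Gamma_0,\Delta)$, and
$k_0\le k$. Each present branch $r$ has $\Delta\sub\Gamma_r$, $\alpha_r\sub\alpha$ and
$k_0+k_r\le k$.
\item $t=\lambda x.u$. There are $n\ge0$ premises $\Gamma_a,x:\beta_a\vdash_{k_a}u:\alpha_a$, called
\emph{copies}, with $\Gamma\cov(\Gamma_a)_{a<n}$ and $n+\sum_ak_a\le k$. Moreover
$\lst{\beta_a\to\alpha_a}_{a<n}\sub\alpha$.
\item $t=\fix x.u$. The premises, contexts and weights are as for $\lambda x.u$. The node carries a
forest with nodes $0,\dots,n-1$ in pre-order, and arrows $\kappa_0,\dots,\kappa_{n-1}$, such that
\[
\alpha_b\sub\lst{\kappa_b},\qquad\lst{\kappa_c}_{c\text{ child of }b}\sub\beta_b\quad(b<n),
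\qquad\lst{\kappa_c}_{c\text{ root}}\sub\alpha.
\]
\end{itemize}
\end{definition}

\begin{lemma}[Instantiation]\label{lem:inst}
If $\Jg$ has a derivation with skeleton $d$, and $\rho$ satisfies its constraints, then $\Jg\rho$
has a ground derivation over $d$.
\end{lemma}
\begin{proof}
By induction on the derivation. Each clause of Definition~\ref{def:ground} is preserved when
$\Gamma$ decreases and $\alpha,k$ increase. With~\eqref{eq:subtype}, this handles $(\mathit{Subs})$.
Both kinds of sum leave intervals unchanged and evaluate to concatenation on lists, which gives
the coverings. The axioms and the rules for $\mathtt s$, $\mathtt p$ and application are then
immediate. For a conditional, instantiate the branches whose constraint holds at $\rho$. For an
abstraction, instantiate the premise at each $a<I$. For a fixpoint, $H$ is defined because the
weight is, so the forest is finite. Instantiate the first premise at each $b<H$, and let $\kappa_b$
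be the instance of $B\{0/a\}$. By~\eqref{eq:forest}, the second premise gives the condition on
children, and the type in the conclusion evaluates to the list of the $\kappa_c$ at the roots.
\end{proof}

A derivable \PCF\ judgement has a most general derivation, found by unification. Replacing its
type variables by $\Nat$ gives the \emph{canonical} derivation.

\begin{lemma}\label{lem:canon}
A ground judgement derivable over some \PCF\ derivation is derivable over the canonical one.
\end{lemma}
\begin{proof}
In every ground type of the derivation, replace by $[0,0]$ the subexpressions at positions where
the most general derivation has a type variable. This preserves $\sub$ and $\cov$ and fixes the
conclusion. The intervals and lists displayed in Definition~\ref{def:ground} correspond to
constructors forced by the \PCF\ rules, so all clauses still hold.
\end{proof}

\subsection{The Key Property}

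The weight bounds the number of judgements in a ground derivation. It does not bound their types,
because subtyping allows any amount of slack. We show that large slack is never needed. Call a
ground type, arrow or derivation \emph{$N$-bounded} if all its endpoints, lengths and weights are
at most $N$.

\begin{lemma}\label{lem:lattice}
The $N$-bounded ground types of a given skeleton form a finite lattice, and so do the arrows.
\end{lemma}
\begin{proof}
By induction on the skeleton. Intervals form a product of two chains. Arrows form a product of two
lattices, the first reversed. Lists have a least element, made of $N$ copies of the least arrow.
The join of two lists is their pointwise join, cut to the shorter length. A finite order with
binary joins and a least element is a lattice.
\end{proof}

\begin{theorem}[Bounded Derivations]\label{thm:bound}
Suppose that $\Gamma\vdash_kt:\alpha$ has a ground derivation over $d$. Let $M\ge2$ bound $k$, the
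numerals of $t$, and the endpoints and lengths in $\Gamma$ and $\alpha$. Let $S$ be $|t|$ plus the
number of variables of $\Gamma$. Then the judgement has an $M^*$-bounded derivation over $d$, where
$M^*=M^{2S^2M+1}$.
\end{theorem}
\begin{proof}
We keep the tree, its weights and its forests, and compress all types by one monotone map.

\emph{Counting.} Each occurrence of a subterm is the subject of at most $\max(1,k)$ judgements.
This follows by induction on the derivation. For abstractions and fixpoints use
$\sum_{a<n}\max(1,k_a)\le n+\sum_ak_a\le k$. In the other clauses, a proper subterm lies under at
most one premise, whose weight is at most $k$. So there are at most $SM$ judgements, and at most
$2S^2M$ context entries, including those of the contexts $\Delta$. Every covering has at most $M$
types on its right. Every list displayed in Definition~\ref{def:ground} has length at most $M$.

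\emph{Endpoints.} Let $V$ consist of the endpoints of those result types in the derivation which
are intervals, so $|V|\le2SM$. Put
\[
h(i)=\#\bigl(\{1,\dots,i\}\cap(\{1,\dots,M\}\cup V\cup(V+1))\bigr).
\]
Then $h$ is monotone, fixes $0,\dots,M$, vanishes only at $0$, and is at most $M+4SM\le M^*$.
For $i\in V$ we have $h(i+1)=h(i)+1$ and $h(i-1)=h(i)-1$.

\emph{Lengths.} Call a list \emph{long} if its length exceeds $M$, and \emph{short} otherwise. Let
$L$ be the set of lengths of long context entries. Put
\[
g(\ell)=\ell\quad(\ell\le M),\qquad g(\ell)=M^{1+\#\{\ell'\in L\,:\,\ell'\le\ell\}}\quad(\ell>M).
\]
Then $g$ is monotone and at most $M^*$. We claim that
\begin{equation}\label{eq:super}
\ell\in L,\quad n\le M,\quad\ell_1+\dots+\ell_n\le\ell
\quad\Longrightarrow\quad g(\ell_1)+\dots+g(\ell_n)\le g(\ell).
\end{equation}
If some $\ell_r$ equals $\ell$, the others are zero and the claim is clear. Otherwise each
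$\ell_r<\ell$. Since $\ell\in L$, this gives $g(\ell_r)\le g(\ell)/M$, and the claim follows.

\emph{Compression.} Define $\theta[i,j]=[h(i),h(j)]$ and
$\theta(\alpha\to\beta)=\theta\alpha\to\theta\beta$. On a short list, $\theta$ acts entrywise. It
sends a long list of length $\ell$ to $g(\ell)$ copies of the least $M^*$-bounded arrow of the
right skeleton. All values of $\theta$ are $M^*$-bounded.

The map $\theta$ is monotone, by induction on the skeleton. Only lists $\beta\sub\beta'$ need an
argument. If $\beta$ is short, so is $\beta'$, and the induction hypothesis applies. If $\beta$ is
long, then $\theta\beta$ consists of least arrows and is at least as long as $\theta\beta'$.

Consider a covering of lists $\beta\cov(\beta_1,\dots,\beta_n)$ in the derivation. If $\beta$ is
short, so is $\beta_1\cdots\beta_n$, and $\theta$ commutes with this concatenation. If $\beta$ is
long, its length lies in $L$, so by~\eqref{eq:super} $\theta\beta$ is a sufficiently long list of
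least arrows. In both cases $\theta\beta\cov(\theta\beta_1,\dots,\theta\beta_n)$.

Finally, $\theta$ acts entrywise on the displayed lists and fixes the conclusion. The properties
of $h$ preserve the clauses for numerals, $\mathtt s$ and $\mathtt p$, and the set of present
branches of each conditional. Applying $\theta$ everywhere thus gives the required derivation.
\end{proof}

\section{Complete Type Inference}\label{sec:inference}

The algorithm has two phases. The first, \gen, decorates a \PCF\ derivation with fresh function
symbols. It also builds an index which measures by how much the decoration violates the typing
rules. The second phase eliminates the fresh symbols. At a fixed valuation only finitely many of
their values matter, so one number can code them all, and Theorem~\ref{thm:bound} bounds that number.

\subsection{Preliminaries}

We abbreviate $I\cdot J=\sum_{z<I}J$ with $z$ fresh, $\min(I,J)=I-(I-J)$, and
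\[
\least_wQ=\bigl(\fc w01\min(1,Q)\bigr)-1 .
\]
The last forest is a chain which stops at the first zero of $Q$. So if $Q$ is total in $w$, then
$\least_wQ$ is its least zero, and is undefined if there is none.

\begin{lemma}\label{lem:def}
Every partial recursive function is denoted by an index whose only function symbols are $0,1,+,-$.
\end{lemma}
\begin{proof}
Each bounded formula of arithmetic has a total index which vanishes exactly where the formula
holds. Use $I-J$ for $I\le J$, $1-Q$ for negation, addition for conjunction, and bounded sums for
bounded universal quantifiers. The graph of a partial recursive function has the form
$\exists z\,\vartheta(\vec x,y,z)$ with $\vartheta$ bounded~\cite{HP}. Let $W$ be the least $w$ with
$\exists y<w\,\exists z<w\,\vartheta$. The function is the least $y$ with $\exists z<W\,\vartheta$.
\end{proof}

If $E(z)$ is an index for $2^z$, we write $2^I$ for $1+\sum_{z<I}E(z)$. The pairing
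$2^I\cdot(2\cdot J+1)$ then contains each argument once. Iterating it, with $0$ for the empty tuple,
gives an injective code $(\!(I_1,\dots,I_n)\!)$ of linear size. We also fix an index
$\mathrm{get}(w,x)$ for the exponent of the $x$-th prime in $w+1$. As $w$ varies,
$\mathrm{get}(w,\cdot)$ ranges over all functions with finite support.

\subsection{Auxiliary Algorithms}

\paragraph{Subtyping.} For types with the same skeleton, define an \emph{error} index by
\begin{align*}
e(\Nat[I,J],\Nat[K,H])&=(K-I)+(J-H),\\
e(\sigma\lin\tau,\sigma'\lin\tau')&=e(\sigma',\sigma)+e(\tau,\tau'),\\
e([a<I]\cdot A,[a<J]\cdot B)&=(J-I)+\textstyle\sum_{a<\min(I,J)}e(A,B),
\end{align*}
and extend it additively to contexts. If $\sigma\rho$ and $\tau\rho$ are defined, then
$e(\sigma,\tau)$ is defined at $\rho$, and it vanishes iff $\sigma\rho\sub\tau\rho$.

\paragraph{Contraction.} Let $\Gamma,\Gamma_1,\Gamma_2$ have the same skeleton. We cut $\Gamma$
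into \emph{slices} $\Gamma_1^\circ,\Gamma_2^\circ$. At variables of skeleton $\Nat$, both agree with
$\Gamma$. If $\Gamma(y)=[c<I]\cdot A$ and $\Gamma_r(y)=[c<J_r]\cdot A_r$, put
$\Gamma_1^\circ(y)=[c<J_1]\cdot A$ and $\Gamma_2^\circ(y)=[c<J_2]\cdot A\{J_1+c/c\}$. Their sum
exists, and we set
\[
\ctr(\Gamma;\Gamma_1,\Gamma_2)=
e(\Gamma,\Gamma_1^\circ\uplus\Gamma_2^\circ)+e(\Gamma_1^\circ,\Gamma_1)+e(\Gamma_2^\circ,\Gamma_2).
\]

\paragraph{Digging.} Let $a$ be a variable which is not free in $\Gamma$. With the same notation,
the slice is now $\Gamma_1^\circ(y)=[c<J_1]\cdot A\{c+\sum_{a'<a}J_1\{a'/a\}/c\}$, and it again
agrees with $\Gamma$ at variables of skeleton $\Nat$. We set
\[
\dig(\Gamma;a<N;\Gamma_1)=
\textstyle e(\Gamma,\sum_{a<N}\Gamma_1^\circ)+\sum_{a<N}e(\Gamma_1^\circ,\Gamma_1).
\]

In both definitions, the first summand vanishes iff the slices fit into $\Gamma$, and the rest
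compares each slice with its target. So, when the indexes involved are total, $\ctr$ vanishes at
$\rho$ iff $\Gamma\rho\cov(\Gamma_1\rho,\Gamma_2\rho)$. Likewise, $\dig$ vanishes iff $\Gamma\rho$
covers the instances of $\Gamma_1$ at $a=0,\dots,N-1$.

\subsection{The Type Inference Procedure}\label{sec:proc}

\paragraph{Generating the error.} A \emph{fresh type} over a list of variables $\psi$ has a new
function symbol at each position. It is either $\Nat[\mathrm i(\psi),\mathrm j(\psi)]$, or
$[a<\mathrm m(\psi)]\cdot(\sigma\lin\tau)$ with $\sigma,\tau$ fresh over $\psi,a$. We often omit the
arguments of fresh symbols.

Let $d$ be a \PCF\ derivation for $t$. The call $\gen(\psi;d)$ chooses $\Gamma$, $\sigma$ and a weight
$k$, fresh over $\psi$ and with the skeletons given by $d$. It returns
$(\Gamma\vdash_kt:\sigma;\,R)$, where $R$ is defined below. The recursive call for an immediate
subterm $t_r$ returns $(\Gamma_r\vdash_{k_r}t_r:\sigma_r;\,R_r)$, and is made over $\psi$ unless stated
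otherwise.
\begin{itemize}
\item If $t=x$, then $R=e(\Gamma(x),\sigma)$. If $t=\nb n$, then $R=e(\Nat[n,n],\sigma)$.
\item If $t=\mathtt s(t_1)$ or $\mathtt p(t_1)$, and $\sigma_1=\Nat[i,j]$, then
\[R=R_1+e(\Gamma,\Gamma_1)+e(\Nat[i\pm1,j\pm1],\sigma)+(k_1-k).\]
\item If $t=t_1t_2$, then, with $a$ fresh,
\[R=R_1+R_2+\ctr(\Gamma;\Gamma_1,\Gamma_2)+e(\sigma_1,[a<1]\cdot(\sigma_2\lin\sigma))+((k_1+k_2)-k).\]
\item If $t=\ifz{t_0}{t_1}{t_2}$ and $\sigma_0=\Nat[i,j]$, take $\Delta$ fresh over $\psi$. Then
\begin{align*}
R&=R_0+\ctr(\Gamma;\Gamma_0,\Delta)+(k_0-k)+(1-i)\cdot R'_1+j\cdot R'_2,\\
R'_r&=R_r+e(\Delta,\Gamma_r)+e(\sigma_r,\sigma)+((k_0+k_r)-k).
\end{align*}
\item If $t=\lambda x.t_1$, make the recursive call over $\psi,a$ and write its context as
$\Gamma_1,x:\tau$. With $n$ fresh over $\psi$,
\[
R=\textstyle\sum_{a<n}R_1+\dig(\Gamma;a<n;\Gamma_1)+e([a<n]\cdot(\tau\lin\sigma_1),\sigma)
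+((n+\sum_{a<n}k_1)-k).
\]
\item If $t=\fix x.t_1$, make the recursive call over $\psi,b$ and write its context as
$\Gamma_1,x:\tau$. Take $n$ fresh over $\psi$. Take a symbol $l$, and a linear type $B$ with the
skeleton of $\sigma$, both fresh over $\psi,b$. Put
\[
H=\fc b0nl,\qquad\tau'=[a<l]\cdot B\{b+1+\fc b{b+1}al/b\},\qquad\sigma'=[a<n]\cdot B\{\fc b0al/b\},
\]
\begin{align*}
R={}&\textstyle\sum_{b<H}\bigl(R_1+e(\sigma_1,[a<1]\cdot B)+e(\tau',\tau)\bigr)\\
&\textstyle{}+\dig(\Gamma;b<H;\Gamma_1)+e(\sigma',\sigma)+((H+\sum_{b<H}k_1)-k).
\end{align*}
\end{itemize}
Each $R_r$ is used once, and each node adds an expression of polynomial size. So \gen\ runs in time
polynomial in $|\psi|$ and the written size $|d|$ of $d$.

\paragraph{Eliminating the symbols.} Let $\Jg=(\phi;\Phi;\Gamma\vdash_Kt:\sigma)$ be a judgement whose
skeleton is the conclusion of $d$. Write $\gen(\phi;d)=(\Jg_0;R)$, with
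$\Jg_0=(\Gamma_0\vdash_{k_0}t:\sigma_0)$. Let $\mathrm f_0,\dots,\mathrm f_{p-1}$ be the fresh symbols.
Each takes the arguments $\phi$ followed by at most $q$ others. For a new variable $w$, let $\mu_w$ be
the substitution
\[
\mathrm f_i(\phi,\vec a)\ \mapsto\ \mathrm{get}\bigl(w,(\!(i,\vec a)\!)\bigr),
\]
and put
\[
Q(w)=\bigl(R+e(\Gamma,\Gamma_0)+e(\Gamma_0,\Gamma)+e(\sigma,\sigma_0)+e(\sigma_0,\sigma)
+(K-k_0)+(k_0-K)\bigr)\mu_w .
\]

A \emph{table} assigns to each fresh symbol a finitely supported function of the arguments after
$\phi$. It is \emph{$N$-bounded} if its values are at most $N$ and vanish unless all these arguments
are below $N$. Every table is given by $\mu_w$ for some $w$. There are finitely many $N$-bounded
tables, so Lemma~\ref{lem:def} gives a fixed total index $\mathrm{bnd}(p,q,N)$ such that
each of them is given by some $w\le\mathrm{bnd}(p,q,N)$.

Let $\|\Nat[I,J]\|=I+J$ and $\|[a<I]\cdot(\tau\lin\tau')\|=I+\sum_{a<I}(\|\tau\|+\|\tau'\|)$, extended
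additively to contexts. Let $M$ be the sum of $2$, $K$, $\|\Gamma\|$, $\|\sigma\|$ and the numerals of
$t$. With $M^*$ as in Theorem~\ref{thm:bound}, the algorithm computes
\[
W=\mathrm{bnd}(p,q,M^*),\qquad w^*=\least_w\bigl(Q(w)\cdot(W-w)\bigr),\qquad
\mu^*=\mu_{w^*},\qquad P=Q(w^*).
\]
Thus $w^*$ is the least zero of $Q$ up to $W$ if there is one, and is $W$ otherwise. The output
consists of $\mu^*$ and the single obligation $\phi;\Phi\models P\le0$. The algorithm only writes
these indexes down, and does not evaluate them. Fresh symbols are nested at most two deep in $R$,
so the output is produced in time polynomial in $|\Jg|+|d|$.

\subsection{Correctness}

\subsubsection{Soundness}

A substitution $\mu$ of indexes for the fresh symbols is \emph{admissible} for $\Phi$ if, at each
valuation satisfying $\Phi$, every symbol becomes total in its remaining arguments, and each symbol
$l$ of a fixpoint vanishes for large $b$ when its other arguments are fixed. All indexes built by
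\gen\ are then defined. For each value of $w$, the substitution $\mu_w$ is admissible. Hence $Q$,
$w^*$ and $P$ are defined wherever $\Phi$ holds, and $\mu^*$ is admissible.

\begin{theorem}[Soundness]\label{thm:sound}
Let $\gen(\phi;d)=(\Jg_0;R)$ and let $\mu$ be admissible for $\Phi$. If $\phi;\Phi\models R\mu\le0$,
then $\Jg_0\mu$ is derivable under $\phi;\Phi$, with skeleton $d$.
\end{theorem}
\begin{proof}
We leave $\mu$ implicit. We prove the statement for each recursive call, over its variables $\psi$ and
any constraints $\Psi\supseteq\Phi$, by induction on $d$. All summands of $R$ vanish under $\Psi$.
By~\eqref{eq:subtype}, each vanishing error gives a subtyping derivation. In every case we apply the
rule for $t$, and then $(\mathit{Subs})$ to reach $\Gamma\vdash_kt:\sigma$. For variables, numerals,
$\mathtt s$ and $\mathtt p$ this is immediate. In the other cases, the induction hypothesis and
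$(\mathit{Subs})$ give the following premises.
\begin{itemize}
\item Application: $\Gamma_1^\circ\vdash_{k_1}t_1:[a<1]\cdot(\sigma_2\lin\sigma)$ and
$\Gamma_2^\circ\vdash_{k_2}t_2:\sigma_2$.
\item Conditional: $\Gamma_0^\circ\vdash_{k_0}t_0:\Nat[i,j]$, and
$\Delta^\circ\vdash_{k-k_0}t_r:\sigma$ under $i\le0$ for $r=1$ and under $1\le j$ for $r=2$. Indeed,
$R'_r$ vanishes under that constraint. The resulting weight is $k_0+(k-k_0)=k$.
\item Abstraction: $a<n\mid\Gamma_1^\circ,x:\tau\vdash_{k_1}t_1:\sigma_1$.
\item Fixpoint: $b<H\mid\Gamma_1^\circ,x:\tau'\vdash_{k_1}t_1:[a<1]\cdot B$. Since $a$ is not free in
$B$, the subtyping premise of the rule holds by reflexivity. The resulting type is $\sigma'$.
\end{itemize}
The sums of slices exist by construction. The first summand of $\ctr$ or $\dig$ shows that $\Gamma$
is below the sum, and the remaining summands of $R$ justify the final $(\mathit{Subs})$.
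\end{proof}

This proof builds one derivation of polynomial size, independently of $\mu$, and substitutes $\mu$
into it.

\subsubsection{Completeness}

The variables $\psi$ occur in the output of $\gen(\psi;d)$ only as the leading arguments of fresh
symbols. So a table, giving each symbol as a function of the arguments after $\psi$, determines an
instance of the generated judgement and a value of $R$.

\begin{lemma}[Tabulation]\label{lem:table}
For each $N$-bounded ground derivation over $d$, there is an $N$-bounded table for $\gen(\psi;d)$
under which the generated judgement evaluates to its conclusion and $R$ evaluates to $0$.
\end{lemma}
\begin{proof}
A fresh type can be made to evaluate to any $N$-bounded ground type of its skeleton: tabulate the
lengths and endpoints at their positions, and put $0$ elsewhere. Proceed by induction on $d$.
Tabulate $\Gamma,\sigma,k$ from the conclusion, and $\Delta$ in the case of a conditional. For a
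recursive call over $\psi$, use the table of the premise, or the zero table for an absent branch.
For an abstraction, let $n$ be the number of copies. For a fixpoint, let $n$ be the number of roots,
let $l$ give the number of children of each node $b$, and tabulate $B$ at $b$ from $\kappa_b$. In
these two cases, the symbols of the recursive call take at each value of the new variable the table
of the corresponding copy. All remaining values are $0$.

For a fixpoint, \eqref{eq:forest} shows that $H$ evaluates to the number of copies, and that $\tau'$
and $\sigma'$ evaluate to the lists of arrows at the children and at the roots. Now each summand of
$R$ is the error of a premise, or expresses a condition of Definition~\ref{def:ground}, or belongs to
an absent branch and is multiplied by $0$. So all of them vanish.
\end{proof}

\begin{proposition}\label{prop:point}
In the setting of Section~\ref{sec:proc}, the following are equivalent for each $\rho$ satisfying
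$\Phi$: (a)~$\Jg\rho$ has a ground derivation over $d$; (b)~$P$ vanishes at $\rho$; (c)~$Q(w)$
vanishes at $\rho$ for some $w$.
\end{proposition}
\begin{proof}
Assume (a). Theorem~\ref{thm:bound} and Lemma~\ref{lem:table} give an $M^*$-bounded table under which
$R$ vanishes and $\Jg_0$ evaluates to $\Jg\rho$. So $Q$ has a zero $w\le W$, and (b) follows. Clearly
(b) implies (c). Assume (c), and add to $\Phi$ inequalities fixing $\phi$ to $\rho$.
Theorem~\ref{thm:sound} for $\mu_w$, followed by $(\mathit{Subs})$, derives $\Jg$ under these
constraints. Lemma~\ref{lem:inst} gives (a).
\end{proof}

Two judgements are \emph{equivalent} if each follows from the other by $(\mathit{Subs})$. A judgement
whose skeleton has no \PCF\ derivation is not derivable. Our main theorem covers all the others.

\begin{theorem}[Completeness]\label{thm:complete}
Let $\Jg=(\phi;\Phi;\Gamma\vdash_Kt:\sigma)$ be any judgement over $\E$, and let $d$ be the canonical
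derivation of its skeleton. In time polynomial in $|\Jg|+|d|$, the algorithm computes $\mu^*$ and $P$,
using only $0,1,+,-$ and the function symbols of $\Jg$, such that $\phi;\Phi\models P{\downarrow}$ and
the following are equivalent:
\begin{enumerate}
\item $\Jg$ is derivable over some extension of $\E$;
\item $\Jg\rho$ has a ground derivation for every $\rho$ satisfying $\Phi$;
\item $\phi;\Phi\models P\le0$;
\item $\phi;\Phi\models R\mu^*\le0$, and $\Jg_0\mu^*$ is equivalent to $\Jg$;
\item $\Jg$ is derivable over $\E$.
\end{enumerate}
\end{theorem}
\begin{proof}
The running time and the definedness of $P$ were established above, and the claim about symbols holds
by construction. Lemma~\ref{lem:inst} gives $1\Rightarrow2$, since $\Jg\rho$ does not depend on the
extension. Lemma~\ref{lem:canon} and Proposition~\ref{prop:point} give $2\Rightarrow3$. The definition
of $Q$ and~\eqref{eq:subtype} give $3\Rightarrow4$. Theorem~\ref{thm:sound} and $(\mathit{Subs})$ give
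$4\Rightarrow5$, and $5\Rightarrow1$ is trivial.
\end{proof}

For an arbitrary $d$, the same proof applies to derivations with skeleton $d$. In that form,
$1\Rightarrow4$ is the counterpart of the completeness theorem of~\cite{DLP}. It assumes no precision,
and it recovers the given judgement as well as a model of the obligations.

\subsection{Inferring Weights and Types}

\begin{corollary}[Least Weights]\label{cor:weight}
Given $\phi,\Phi,\Gamma,t,\sigma$ and the canonical derivation of their skeleton, one can compute in
polynomial time an index $K^*$ such that, for every index $K$,
\[
\phi;\Phi;\Gamma\vdash_Kt:\sigma\text{ is derivable}\iff\phi;\Phi\models K^*\le K.
\]
\end{corollary}
\begin{proof}
Compute $P$ for the judgement whose weight is a new variable $z$, and put $K^*=\least_zP$. By
Proposition~\ref{prop:point} and Lemma~\ref{lem:canon}, the value of $K^*$ at $\rho$ is the least
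weight of a ground derivation for $\Gamma\rho$, $t$ and $\sigma\rho$, and is undefined if there is
none. Ground derivability is upward closed in the weight. Apply Theorem~\ref{thm:complete}.
\end{proof}

A \emph{partial judgement} may contain unknown symbols in its types and weight, each applied to $\phi$
followed by some bound variables. We require it to be well defined whenever the unknowns are total.
For example, all of its indexes may be unknown.

\begin{theorem}[Inference]\label{thm:infer}
Given a partial judgement $\Jg$ and the canonical derivation of its skeleton, one can compute in
polynomial time an index $w^\circ$ and a substitution $\mu^\circ$, both over $\E$, such that the
following are equivalent: (a)~some substitution for the unknowns makes $\Jg$ derivable over some
extension of $\E$; (b)~$\phi;\Phi\models w^\circ{\downarrow}$; (c)~$\Jg\mu^\circ$ is derivable over $\E$.
\end{theorem}
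\begin{proof}
Add the unknowns to the symbols $\mathrm f_i$ and form $Q$ as before. It is total in $w$ under $\Phi$.
Put $w^\circ=\least_wQ$ and $\mu^\circ=\mu_{w^\circ}$. Assume (a), and let $\rho$ satisfy $\Phi$. By
Lemmas~\ref{lem:inst}, \ref{lem:canon} and~\ref{lem:table}, the instance at $\rho$ of the completed
judgement has a table. Evaluating this instance uses finitely many values of the unknowns. Adding them
to the table gives a zero of $Q$, so (b) holds. If (b) holds, then $\mu^\circ$ is admissible and
$Q(w^\circ)$ vanishes, so Theorem~\ref{thm:sound} and $(\mathit{Subs})$ give (c). Clearly (c)
implies (a).
\end{proof}

For a function on numbers, apply the theorem to
$\vdash_{\mathrm k(a)}t:[b<1]\cdot(\Nat[a,a]\lin\Nat[\mathrm j(a),\mathrm j(a)])$, and then minimise the
weight by Corollary~\ref{cor:weight}. This is the main use of inference in~\cite{DLP}.

Condition (b) cannot be replaced by inequalities between indexes which are always defined. By
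soundness and relative completeness~\cite{DLPv}, a closed \PCF\ term of type $\Nat$ is typable with
empty $\phi$ and $\Phi$, over a suitable $\E$, iff its call-by-value evaluation terminates. Closed
inequalities between defined computable indexes, on the other hand, are decidable.

\section{The Price of Completeness}\label{sec:price}

One might hope to replace the search by a polarised algorithm, or at least by obligations which are
easy to evaluate. The term $G$ of Section~\ref{sec:glance} is an obstacle to both.

\begin{lemma}\label{lem:G}
Suppose that $\Gamma\vdash_kG:[i,j]$ has a ground derivation and $[0,1]\sub\Gamma(x)$. Then $i=0$ and
$k\ge2$. If $j=0$, then $k\ge3$.
\end{lemma}
\begin{proof}
The application forces at least one copy of the abstraction over $f$. Let
$\beta_a\to\alpha_a$, for $a<n$, be the arrows of the copies of $\lambda z.z$. Then
$\beta_a\sub\alpha_a$ and $k\ge1+n$. In the first copy of the abstraction over $f$, the type of $f$ is
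above $\lst{\beta_a\to\alpha_a}_{a<n}$, and the result type is below $[i,j]$. The type of $x$ there is
above $[0,1]$, so both calls of $f$ are typed. Following the coverings, each call $f\,\nb m$ uses an
arrow above some $\beta_a\to\alpha_a$. Hence $[m,m]\sub\beta_a\sub\alpha_a$, and the type of the call
is above $\alpha_a$. For $m=0$ this gives $n\ge1$ and $[0,0]\sub\alpha_a\sub[i,j]$, so $k\ge2$ and
$i=0$. If $n=1$, both calls use $a=0$, so $[1,1]\sub\alpha_0\sub[i,j]$ and $j\ge1$.
\end{proof}

\begin{proposition}[No Polarised Principal Typings]\label{prop:noprincipal}
Let $G'=\ifz{\mathtt p(x)}{G}{\nb2}$. There is no family of derivable ground judgements for $G'$, with
at most one member for each context $x:[i,j]$, from which all derivable ones in these contexts follow
by subsumption.
\end{proposition}
\begin{proof}
Both judgements in~\eqref{eq:G} hold for $G'$. A member yielding either of them has a context
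$x:[0,j]$ with $j\ge1$. If $j\ge2$, the branch $\nb2$ is present and the result type is too large. So
both follow from one member, with context $x:[0,1]$, weight at most $2$ and upper endpoint $0$. Its
premise for $G$ contradicts Lemma~\ref{lem:G}.
\end{proof}

With $\phi$ empty, the only parameters of a polarised typing of $G'$ are the endpoints of the type of
$x$. Its derivable instances thus have at most one member for each context. So no sound polarised
algorithm accounts for all derivable judgements, whatever equations it generates.

\begin{theorem}\label{thm:np}
Deciding whether a ground judgement, given with its skeleton and with numbers in unary, has a ground
derivation is NP-complete. It is NP-hard already for judgements $x:[0,1]\vdash_kt:[0,0]$ without
fixpoints.
\end{theorem}
\begin{proof}
\emph{Hardness.} We reduce from vertex cover~\cite{Karp}. Take a graph with vertices $1,\dots,n$ and
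edges $(u_r,v_r)$ for $1\le r\le m$, and a bound $c\le n$. Put
\begin{align*}
C_0&=\nb0,& C_r&=\ifz{(\ifz{y_{u_r}}{\nb0}{y_{v_r}})}{C_{r-1}}{\nb1},\\
T_0&=C_m,& T_v&=(\lambda y_v.T_{v-1})\,G .
\end{align*}
We claim that $x:[0,1]\vdash_{3n+c}T_n:[0,0]$ is derivable iff there is a vertex cover of size at most
$c$. Given such a cover $Z$, use~\eqref{eq:G} to give $y_v$ the type $[0,0]$ for $v\in Z$, and $[0,1]$
otherwise. The guard of each $C_r$ then has type $[0,0]$, and the total weight is $3n+|Z|$.

Conversely, take a derivation and follow the first copy of each $\lambda y_v$. By Lemma~\ref{lem:G},
the corresponding argument $G$ has a type $[0,j_v]$, and every type of $y_v$ in that copy is above
this one. Let $Z=\{v:j_v=0\}$. The lemma shows that the weight is at least $3n+|Z|$, so $|Z|\le c$.
The term $C_m$ is typed with upper endpoint $0$. Suppose that $C_r$ is, with $r\ge1$. The type of
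$y_{u_r}$ has lower endpoint $0$, hence so does the type of the guard, and $C_{r-1}$ is typed with
upper endpoint $0$. The branch $\nb1$ must be absent, so the guard has upper endpoint $0$. If
$u_r\notin Z$, the branch $y_{v_r}$ is present, and so $v_r\in Z$. Thus $Z$ is a cover.

\emph{Membership.} Take the least $M$ allowed in Theorem~\ref{thm:bound}. Types in an $M^*$-bounded
derivation may be too large to write down, so we guess only their \emph{heads}. The head of an
interval is itself, and the head of a list $X$ is its length $|X|$.

Compute the canonical \PCF\ derivation by unification, with types shared, and reject if there is none.
Guess a tree of at most $SM$ nodes, with its weights and forests. Give a \emph{name} to each context
entry, each result type, each side of an arrow $\kappa_b$, each interval or list displayed in
Definition~\ref{def:ground}, and each type occurring inside the input judgement. Guess a head, with
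numbers at most $M^*$, for every name. This takes polynomially many bits. The displayed lists and the
lists of the input are \emph{explicit}: they are short, and their entries are arrows between names.

Check the conditions on weights and branches, and that the heads of displayed and input types are as
prescribed. Check that $\sum_r|Y_r|\le|X|$ for each required covering of lists
$X\cov(Y_1,\dots,Y_n)$. All other conditions, including coverings of intervals, have the form
$X\sub Y$ for names $X,Y$.

A \emph{cell} is a pair $(X,i)$, where $X$ names a short list and $i<|X|$. It is explicit if $X$ is.
Compute, in polynomial time, the least preorder $\preceq$ on names and cells satisfying the following
rules, each applied when the cells it mentions exist:
\begin{enumerate}
\item $X\preceq Y$ for each required $X\sub Y$;
\item $(X,|Y_1|+\dots+|Y_{r-1}|+i)\preceq(Y_r,i)$ for each required covering of lists;
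\item if $X\preceq Y$, then $(X,i)\preceq(Y,i)$;
\item if $\gamma\preceq\gamma'$ are explicit cells with entries $X\to Y$ and $X'\to Y'$, then
$X'\preceq X$ and $Y\preceq Y'$.
\end{enumerate}
Accept if $X\preceq Y$ always implies $X\sub Y$ for intervals, and $|Y|\le|X|$ for lists. The guess
read from an $M^*$-bounded derivation is accepted, since the actual order $\sub$ satisfies rules 1--4.

Conversely, take an accepted guess. Related names, and related cells, have the same skeleton. By
induction on the skeleton, we give them $M^*$-bounded values, with the guessed heads, so that
$\preceq$ implies $\sub$. For intervals, take the head. At an arrow skeleton, an explicit cell takes
the arrow between the values of its two names, which are already defined. By rule 4 and the induction
hypothesis, this is monotone on explicit cells. Now give every cell the join of the values of the
explicit cells below it, using Lemma~\ref{lem:lattice}. This leaves explicit cells unchanged and is
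monotone on all cells. A short name takes the list of the values of its cells. A long name takes a
list of least arrows.

If $X\preceq Y$, then $|Y|\le|X|$. So their values are in order, trivially if $X$ is long, and by
rule 3 if $X$ is short. Coverings hold in the same way, by rule 2. Explicit lists have the prescribed
entries, and in particular the input types receive their own values. We have thus built a ground
derivation of the input.
\end{proof}

By Theorem~\ref{thm:complete}, the hard instances are also instances of derivability in \dl. So,
unless $\mathrm P=\mathrm{NP}$, no sound and complete polynomial-time algorithm can give them
obligations which are decidable in polynomial time. The upper bound has a further use. The derivation
$d$ can be exponentially larger than $t$, and it can be dispensed with when only the obligation is
wanted.

\begin{corollary}\label{cor:small}
From any judgement $\Jg$ one can compute, in time polynomial in $|\Jg|$ alone, an index $P'$ over
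$0,1,+,-$ and the symbols of $\Jg$, such that $\phi;\Phi\models P'{\downarrow}$, and $\Jg$ is derivable
iff $\phi;\Phi\models P'\le0$.
\end{corollary}
\begin{proof}
Put $\code{\Nat[I,J]}=(\!(I,J)\!)$ and
$\code{[a<I]\cdot(\sigma\lin\tau)}=\sum_{a<I}2^{(\!(a,\code\sigma,\code\tau)\!)}$. Given the skeleton,
the value of $\code\sigma$ at $\rho$ effectively determines $\sigma\rho$. Code the term and the
skeletons by nested tuples, and let $\code\Jg$ be the tuple of all these codes and the weight. It has
polynomial size and is defined under $\Phi$. By Theorem~\ref{thm:np} and Lemma~\ref{lem:def}, a fixed
total index $\chi(z)$ vanishes exactly on the codes of derivable ground judgements. Take
$P'=\chi(\code\Jg)$ and apply Theorem~\ref{thm:complete}.
\end{proof}

\section{Related Work}

The closest work is that of Dal Lago and Petit~\cite{DLP}. We take from it the decoration of a \PCF\
derivation by fresh symbols, and the treatment of contraction and digging as separate steps. Wuttke's
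thesis~\cite{Wuttke} extends linear dependent types to call-by-push-value and revisits compositional
inference. To our knowledge its inference results also concern precise typings. Rajani et
al.~\cite{RGGH} obtain relative completeness for a more general cost calculus by embedding the
call-by-name system. That result concerns expressiveness, not the checking of a given judgement.

Merging one derivation per input into a single parametric derivation is an idea of Dal Lago and
Gaboardi~\cite{DLG}, who use a universal equational program to prove relative completeness for
first-order functions; see also~\cite{DLPv}. Our tables follow this idea. Theorem~\ref{thm:bound} is
what turns it into a total obligation, and Lemma~\ref{lem:def} shows that forest cardinalities already
supply the universal program.

Avanzini and Dal Lago~\cite{ADL} reduce inference of sized types to \emph{satisfiability} of
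inequalities with unknown function symbols. Our first phase is of this kind, while the second goes on
to a question of validity. Azevedo de Amorim et al.~\cite{AGGH} reduce type checking with subtyping in
DFuzz to first-order constraints. All uses of a variable have the same type in that system, so the
choices of Section~\ref{sec:glance} do not arise.

Ground types are an ordered variant, with subtyping, of non-idempotent intersection
types~\cite{dC}. The closure in Theorem~\ref{thm:np} adapts a standard technique relating subtyping to
flow analysis~\cite{PO}. The additional ingredient here is the compression of lengths, which bounds
the offsets that have to be guessed.

\section{Conclusions}

Derivability of an arbitrary \dl\ judgement reduces in polynomial time to one first-order inequality,
with no precision hypothesis, no new equations and no termination condition. Least weights and missing
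annotations can be inferred by the same method. Its numerical instances are NP-complete, and no
polarised algorithm can capture all derivable judgements.

These results concern derivability, which is weaker than truth when inputs range over intervals: the
term $G$ always returns $0$ after two $\beta$-steps, yet its type $[0,0]$ needs weight $3$ when $x$ has
type $[0,1]$. We have not treated the call-by-name system, and we make no claim about the performance of
solvers on our obligations. For that purpose the error $R$, which follows the structure of the program
and contains no coding, is the natural starting point.

\end{document}
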